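\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{\bf Optimal conditions for the circularity of steady Euler flows in exterior domains and punctured disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hamel and Nadirashvili proved that a steady planar Euler flow outside a disk, tangent to the boundary and staying away from stagnation, is circular if its radial velocity is $o(1/|x|)$ at infinity, and they asked for the critical decay rate. We determine it. For a nondecreasing function $m$, the bound $O(m(|x|)/|x|)$ forces the flow to be circular if and only if $\int^\infty dr/(r\,m(r)^2)=\infty$. Under their original decay condition, no lower bound on the speed at infinity is needed. We also prove their conjecture that a bounded flow without stagnation point in a disk punctured at a point $z$ is circular, with $z$ the center. Boundedness can be weakened to $o(|x-z|^{-1/2})$, but not to $O(|x-z|^{-1/2})$. In exterior domains, the proofs rest on an isoperimetric inequality for the level curves of the pressure. They require only $C^1$ regularity, and they apply as well to bounded annuli and to Serrin-type free boundary problems.
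\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{intro}

For $0\le a<b\le\infty$, we set
$$\Omega_{a,b}=\{x\in\R^2:\ a<|x|<b\}.$$
The open disk and the circle of radius $r$ about the origin are $B_r$ and $C_r$. We write $x^\perp=(-x_2,x_1)$ and $x\wedge y=x^\perp\cdot y$. Polar coordinates are $(r,\theta)$, with $e_r=x/|x|$ and $e_\theta=e_r^\perp$. The radial component of a vector field $v$ is $v_r=v\cdot e_r$.

\subsection{Optimal radial symmetry results for steady Euler flows}

We study the solutions, of class at least $C^1$, of the steady Euler equations
\begin{equation}\label{euler}
v\cdot\nabla v+\nabla p=0,\qquad \dv v=0
\end{equation}
in a planar domain, subject to
\begin{equation}\label{wall}
v\cdot n=0\ \hbox{ on each boundary curve},
\end{equation}
where $n$ is the outward unit normal. A stagnation point is a zero of $v$, and a flow is {\it circular} if it has the form $V(|x|)\,e_\theta$. Hamel and Nadirashvili~\cite{hn} showed that $C^2$ flows without stagnation points in $\Omega_{a,b}$ are circular, under additional conditions at infinity if $b=\infty$ and at the puncture if $a=0$. We find the optimal decay condition at infinity, and the optimal growth condition at a puncture whose position is not prescribed.

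\subsubsection*{The case of exterior domains}

According to~\cite[Theorem~1.3]{hn}, a $C^2(\overline{\Omega_{a,\infty}})$ solution of \eqref{euler}-\eqref{wall} is circular if its stagnation points form a proper subset of $C_a$ and if
\begin{equation}\label{hnhyp}
\liminf_{|x|\to\infty}|v(x)|>0\quad\hbox{and}\quad v_r(x)=o(1/|x|)\ \hbox{ as }|x|\to\infty.
\end{equation}
That paper gives a non-circular example with $v_r=O(1)$, and leaves open the characterization of the critical behavior of $v_r$. Our main result answers this question.

\begin{theo}\label{th1}
Let $0<a<\infty$ and let $m:[a,\infty)\to(0,\infty)$ be nondecreasing.

{\rm(i)} Suppose that
\begin{equation}\label{div}
\int_a^\infty\frac{dr}{r\,m(r)^2}=\infty.
\end{equation}
Let $v\in C^1(\overline{\Omega_{a,\infty}})$ solve \eqref{euler}-\eqref{wall}, with $|v|>0$ in $\Omega_{a,\infty}$ and
\begin{equation}\label{hyp1}
\liminf_{|x|\to\infty}|v(x)|>0,\qquad v_r(x)=O\Big(\frac{m(|x|)}{|x|}\Big)\ \hbox{ as }|x|\to\infty.
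\end{equation}
Then $v$ is circular.

{\rm(ii)} If the integral in \eqref{div} is finite, then \eqref{euler}-\eqref{wall} has a non-circular solution $v\in C^2(\overline{\Omega_{a,\infty}})$ with closed streamlines, such that $\inf|v|>0$ and $|v_r(x)|\le m(|x|)/|x|$ everywhere.
\end{theo}

For instance, the condition $v_r=O((\ln|x|)^\gamma/|x|)$ is sufficient exactly when $\gamma\le1/2$. In particular, $v_r=O(1/|x|)$ is sufficient, whereas $v_r=O(|x|^{-1+\eps})$ is not, however small $\eps>0$ is. Part~(i) puts no restriction on the stagnation points lying on $C_a$, and no upper bound on $|v|$.

The lower bound on the speed can be replaced by a topological property which every circular flow has. At the same time, the rate of decay of $v_r$ can be measured in the mean.

\begin{theo}\label{th2}
Let $0<a<\infty$ and let $v\in C^1(\overline{\Omega_{a,\infty}})$ solve \eqref{euler}-\eqref{wall}, with $|v|>0$ in $\Omega_{a,\infty}$. Suppose that
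\begin{equation}\label{hyp2}
\lim_{|x|\to\infty}v_r(x)=0\quad\hbox{and}\quad\int^\infty\frac{dR}{R^3E(R)}=\infty,\quad\hbox{where }\ E(R)=\int_{|x|>R}\frac{v_r^2}{|x|^2}\,dx,
\end{equation}
with the conventions $1/0=\infty$ and $1/\infty=0$. If all streamlines in $\Omega_{a,\infty}$ are closed, then $v$ is circular.
\end{theo}

The streamlines are automatically closed in the two situations below. The first one shows that the first condition in \eqref{hnhyp} is superfluous in~\cite[Theorem~1.3]{hn}. Both include the point vortex $e_\theta/|x|$, which \eqref{hnhyp} excludes.

\begin{cor}\label{cor}
Let $0<a<\infty$ and let $v\in C^1(\overline{\Omega_{a,\infty}})$ solve \eqref{euler}-\eqref{wall}, with $|v|>0$ in $\Omega_{a,\infty}$. Then $v$ is circular if one of the following holds as $|x|\to\infty$:

{\rm(a)} $v_r=o(1/|x|)$;

{\rm(b)} $v_r=O(\sqrt{\ln|x|}/|x|)$ and $\liminf|x|\,|v(x)|>0$.
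\end{cor}

\subsubsection*{The case of bounded annuli}

\begin{theo}\label{th3}
Let $0<a<b<\infty$. Every solution $v\in C^1(\overline{\Omega_{a,b}})$ of \eqref{euler}-\eqref{wall} such that $|v|>0$ in $\Omega_{a,b}$ is circular.
\end{theo}

For $C^2$ flows, this is due to Hamel and Nadirashvili~\cite[Theorems~1.1 and~1.2]{hn} under a restriction on the boundary stagnation points, and to Wang and Zhan~\cite{wz} in general. Our contribution here is the lower regularity, together with a short proof which uses neither moving planes nor symmetrization.

\subsubsection*{The case of disks punctured at an arbitrary point}

Let $D$ be an open disk and let $z\in D$. Conjecture~1.12 of~\cite{hn} asserts that, if \eqref{euler}-\eqref{wall} has a bounded solution $v\in C^2(\overline D\setminus\{z\})$ without stagnation point, then $z$ is the center of $D$ and $v$ is circular about $z$. Wang and Zhan~\cite[Theorem~1.1]{wz} proved this when the vorticity is integrable (they also allow $v$ to vanish on all of $\partial D$), and asked whether integrability can be dispensed with. We prove the conjecture, under the optimal growth condition at $z$.

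\begin{theo}\label{th4}
{\rm(i)} Let $v\in C^2(\overline D\setminus\{z\})$ solve \eqref{euler}-\eqref{wall}, and suppose that its stagnation points form a proper, possibly empty, subset of $\partial D$. If
\begin{equation}\label{hyp4}
\int_{|x-z|=\eps}|v|^2\to0\ \hbox{ as }\eps\to0,
\end{equation}
in particular if $|v(x)|=o(|x-z|^{-1/2})$, then $z$ is the center of $D$ and $v$ is circular about $z$.

{\rm(ii)} There are a disk $D$, a point $z\in D$ other than its center, a constant $C$ and a solution $v\in C^2(\overline D\setminus\{z\})$ of \eqref{euler}-\eqref{wall} such that $C^{-1}\le|x-z|^{1/2}|v(x)|\le C$ in $\overline D\setminus\{z\}$.
\end{theo}

\begin{rem}
Some related questions are not settled here. We do not know whether the streamlines in Theorem~\ref{th2} are always closed. We do not treat the condition $\int_{C_R}|v_r|\to0$ at infinity proposed in~\cite[Remark~1.7]{hn}. Nor do we improve the condition $\int_{C_\eps}|v_r|\to0$ imposed in~\cite[Theorems~1.5 and~1.8]{hn} at a singularity already located at the center.
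\end{rem}

\subsection{Serrin-type free boundary problems, and flows in the whole plane}

Theorems~\ref{th1}(i), \ref{th2} and~\ref{th3} are special cases of the next statement. By a Jordan domain we mean a bounded simply connected domain of class $C^1$.

\begin{theo}\label{th5}
Let $K$ be either $\{0\}$ or the closure of a Jordan domain containing $0$. Let $\omega$ be either $\R^2$ or a Jordan domain containing $K$, and set $\Omega=\omega\setminus K$. Let $v\in C^1(\overline\Omega)$ solve \eqref{euler}-\eqref{wall}, with $|v|>0$ in $\Omega$, and with $v(0)=0$ if $K=\{0\}$. Suppose that each boundary curve of $\Omega$ is either a circle centered at the origin or a curve on which $|v|$ is constant. If $\omega=\R^2$, suppose in addition either that \eqref{div}-\eqref{hyp1} hold for some positive nondecreasing $m$, or that \eqref{hyp2} holds and all streamlines in $\Omega$ are closed.

Then, up to a translation, $\Omega=\Omega_{a,b}$ for some $0\le a<b\le\infty$, and $v$ is circular.
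\end{theo}

For $C^2$ flows in bounded domains with constant speed on each boundary curve, see~\cite[Theorems~1.10 and~1.13]{hn} and~\cite{wz}. Free boundary problems in exterior domains, and their counterpart in the whole plane, were studied by Cao, Fan and Zhan~\cite{cfz}. Rigidity under other kinds of assumptions was obtained in~\cite{dn} for laminar flows in channels and annuli, and in~\cite{asv} for flows in exterior domains.

\subsection{An isoperimetric inequality for the isobars}

The proof of Theorem~\ref{th5} works with the level curves of the pressure, or {\it isobars}. The angle $\varphi$ which gives the direction of the flow satisfies $\nabla^\perp p=|v|^2\nabla\varphi$, so it can serve as a parameter on them. We show that almost every isobar, completed if necessary by boundary arcs, is a closed curve on which $\varphi$ increases by exactly $2\pi$. An identity of Pohozaev type computes the integral of the isoperimetric deficits of these curves, and we show that they vanish.

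Several ingredients come from earlier work. The elliptic equation for the angle was exploited in~\cite{hn2,gxx}. Its relation with the pressure, and the coarea formula along isobars, were used by Gui, Li, Xie and Xu~\cite{glxx} to study shear flows and the total curvature. The combination of the Pohozaev identity with the isoperimetric inequality goes back to Lions~\cite{l}, see also~\cite{kp} and, for Euler flows,~\cite{fwxz}. In those papers it is applied to the level sets of the stream function, with a vorticity of constant sign; no sign is needed for the isobars. Lastly, our choice of cut-off functions at infinity is that of the Liouville theorems in~\cite{bcn,mo}.

\subsubsection*{Organization of the paper}

Section~\ref{sec2} describes the streamlines and the isobars. Theorem~\ref{th5} and Corollary~\ref{cor} are proved in Section~\ref{sec3}. Section~\ref{sec4}, which is independent of these two sections, contains the proof of Theorem~\ref{th4}(i). The non-circular flows of Theorems~\ref{th1}(ii) and~\ref{th4}(ii) are constructed in Section~\ref{sec5}.

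\section{Preliminaries on streamlines and isobars}\label{sec2}

In this section and the next one, $K$, $\omega$, $\Omega$ and $v$ are as in Theorem~\ref{th5}, but the conditions at infinity are used only where stated. Fix $R_0$ with $K\subset B_{R_0}$. Since no fluid crosses $\partial K$, there is a stream function $u\in C^2(\overline\Omega)$ such that
$$v=\nabla^\perp u\ \hbox{ in }\overline\Omega,\qquad u=0\ \hbox{ on }\partial K.$$
It is constant on $\partial\omega$ and has no local extremum in $\Omega$.

\begin{lem}\label{lemstream}
{\rm(i)} All streamlines in $\Omega$ are closed if $\Omega$ is bounded, or if $\omega=\R^2$ and
\begin{equation}\label{closed}
\liminf_{R\to\infty}\ \Big(\osc_{C_R}u\Big)\Big/\int_{R_0}^R\min_{C_r}|v|\,dr=0.
\end{equation}

{\rm(ii)} Suppose that all streamlines in $\Omega$ are closed. After replacing $v$ by $-v$ if necessary, $0<u<\sup u$ in $\Omega$. For $0<s<\sup u$, the set $\{u=s\}$ is a single streamline surrounding $K$, and $\{u\le s\}$ is the compact region between this curve and $K$.
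\end{lem}

\begin{proof}
(i) If $\Omega$ is bounded, then $u$ lies strictly between its two boundary values. Its level sets in $\Omega$ are thus compact and free of critical points, so their components are closed streamlines.

Now let $\omega=\R^2$. The function $u$ does not vanish identically on $C_{R_0}$, and we may assume that $u(x_0)>0$ for some $x_0\in C_{R_0}$. Along the forward trajectory of $\nabla u/|\nabla u|$ from $x_0$, the function $u$ increases at rate $|v|$. If this trajectory were bounded, it would stay for all times in a compact subset of $\Omega$, and $u$ would tend to infinity along it, which is absurd. It therefore reaches every circle $C_R$ with $R>R_0$, and
$$\max_{C_R}u\ge\int_{R_0}^R\min_{C_r}|v|\,dr.$$
By \eqref{closed}, there are $R_j\to\infty$ with $\min_{C_{R_j}}u\ge(1-o(1))\max_{C_{R_j}}u>0$. Hence $0<u<\max_{C_{R_j}}u$ in $\Omega\cap B_{R_j}$, and $\min_{C_{R_j}}u\to\sup u$. For each $x\in\Omega$ we thus have $0<u(x)<\min_{C_{R_j}}u$ for large $j$. The component of the level set through $x$ is then a compact subset of $\Omega$, hence a closed streamline.

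(ii) Each streamline surrounds $K$, since otherwise it would enclose a local extremum of $u$ in $\Omega$. For the same reason, in the region between $K$ and a streamline, $u$ lies strictly between its two boundary values, which are distinct. So $u$ does not vanish in $\Omega$, and we may take it positive. The streamlines are nested, and the value of $u$ strictly increases from inner to outer ones. The assertions follow.
\end{proof}

From now on, all streamlines in $\Omega$ are closed and $u>0$ in $\Omega$. Where $v\ne0$, define $\nu$, $\tau$ and the angles $\varphi,\psi\in\R/2\pi\mathbb Z$ by
$$\nu=\frac{\nabla u}{|v|}=(\cos\varphi,\sin\varphi),\qquad\tau=\nu^\perp=\frac{v}{|v|},\qquad\psi=\varphi-\theta.$$
Then $v_r=-|v|\sin\psi$. By the theorem of turning tangents, $\varphi$ has degree one on the streamlines, hence on every positively oriented Jordan curve in $\Omega$ surrounding $K$. On such curves $\psi$ has degree zero. On a boundary circle centered at the origin, $\nabla u$ is a nonnegative multiple of $e_r$, so that $\psi=0$ wherever $v\ne0$.

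The pressure belongs to $C^1(\overline\Omega)$. With the Bernoulli function $Q=p+|v|^2/2$, the equations \eqref{euler} give
\begin{equation}\label{CR}
\nabla^\perp p=v_1\nabla v_2-v_2\nabla v_1=|v|^2\nabla\varphi,\qquad\nabla Q=(\Delta u)\nabla u.
\end{equation}
In particular, $Q$ is constant on each streamline and on each boundary curve.

\begin{lem}\label{lemcrit}
The critical points of $p$ in $\Omega$ are isolated.
\end{lem}

\begin{proof}
By \eqref{CR}, $\dv(|v|^{-2}\nabla p)=0$, that is, $\Delta p=2\nabla\ln|v|\cdot\nabla p$, in the sense of distributions in $\Omega$. Hence $p\in W^{2,q}_{loc}(\Omega)$ for all $q<\infty$, and $g=\partial_1p-i\partial_2p$ satisfies $|\overline\partial g|\le C|g|$ locally. By the similarity principle~\cite[Chapter~III]{ve}, such a function is locally the product of a holomorphic function and a nonvanishing continuous function. So either its zeros are isolated or $g\equiv0$. In the second case $\varphi$ would be constant, whereas it has degree one.
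\end{proof}

Call $c\in\R$ {\it regular} if it is neither a critical value of $p$ in $\Omega$, nor a critical value of the restriction of $p$ to a boundary curve, nor equal to $p(0)$ when $K=\{0\}$. By Lemma~\ref{lemcrit} and Sard's theorem in dimension one, almost every $c$ is regular. For such $c$, the isobar
$$\gamma_c=\{x\in\overline\Omega:\ p(x)=c\}$$
is a one-dimensional $C^1$ manifold, transversal to $\partial\Omega$. It contains no stagnation point, since $\nabla p$ vanishes at such points. It does not meet a boundary curve on which $|v|$ is constant, since $p$ is constant there.

We orient $\gamma_c$ by $\nabla^\perp p$, so that $\{p<c\}$ lies on its left. By \eqref{CR}, $\varphi$ is an increasing local parameter on $\gamma_c$. In Sections~\ref{sec2} and~\ref{sec3}, {\it a prime denotes the derivative with respect to $\varphi$ along an isobar}. Thus
$$x'=\frac{\nabla\varphi}{|\nabla\varphi|^2},\qquad\nu'=\tau,\qquad\tau'=-\nu,\qquad\theta'+\psi'=1.$$
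We set
$$f=x'\cdot\nu=r'\cos\psi+r\theta'\sin\psi,\qquad h=|x'|\sin\psi,\qquad\iint g=\int_\R\Big(\int_{\gamma_c}g\,d\varphi\Big)dc,$$
and we write $\iint_Ag$ when $g$ is restricted to a set $A$. By the coarea formula and \eqref{CR}, $\iint g=\int_\Omega g\,|v|^2|\nabla\varphi|^2dx$. Since $\nabla\varphi\neq0$ almost everywhere, it follows that
\begin{equation}\label{coarea}
\iint g\,|x'|^2=\int_\Omega g\,|v|^2,\qquad\iint g\,x\wedge x'=\int_\Omega g\,x\cdot\nabla p,\qquad\iint g\,h^2=\int_\Omega g\,v_r^2.
\end{equation}
These integrals converge absolutely if $g$ is bounded and has bounded support. Note that $|f|$, $|r'|$ and $|h|$ are at most $|x'|$.

A {\it cut-off} is a continuous, piecewise smooth function $\chi(r)$ with bounded support, and we write
$$\dot\chi=r\,\frac{d\chi}{dr}.$$
For a cut-off $\zeta$, \eqref{euler} gives $\dv(\zeta\,(x\cdot v)\,v)=\zeta\,(|v|^2-x\cdot\nabla p)+\dot\zeta v_r^2$. Integrating over $\Omega$ and using \eqref{wall} and \eqref{coarea}, we obtain the Pohozaev-type identity
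\begin{equation}\label{poho}
\iint\zeta\,\big(|x'|^2-x\wedge x'\big)=-\iint\dot\zeta\,h^2.
\end{equation}

We next compute the increment of $\varphi$ along an isobar. Let $c$ be regular, and let $\mathcal C$ be either a component of $\partial\Omega$ or a Jordan curve in $\Omega\setminus\gamma_c$ surrounding $K$. Set $\alpha(\mathcal C)=2\pi$ if $p<c$ on $\mathcal C$, and $\alpha(\mathcal C)=0$ if $p>c$ on $\mathcal C$. In the remaining case, $\mathcal C$ is a boundary circle centered at the origin, and $\alpha(\mathcal C)\in(0,2\pi)$ denotes the angular measure of $\mathcal C\cap\{p<c\}$.

\begin{lem}\label{lemturn}
Let $c$ be regular. Let $\omega_*$ be either $\omega$, if $\omega$ is bounded, or a Jordan domain with $K\subset\omega_*$ and $\partial\omega_*\subset\Omega\setminus\gamma_c$. Then
\begin{equation}\label{turn}
\int_{\gamma_c\cap\omega_*}d\varphi=\alpha(\partial K)-\alpha(\partial\omega_*).
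\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal C$ be $\partial K$ or $\partial\omega_*$. If $\gamma_c$ meets $\mathcal C$, the constant value of $Q$ on $\mathcal C$ is larger than $c$. Then $v\ne0$ and $\varphi=\theta$ on $\mathcal C\cap\{p\le c\}$, and the counterclockwise integral of $d\varphi$ on this set is $\alpha(\mathcal C)$. If $p<c$ on $\mathcal C$, we replace $\mathcal C$ by a nearby Jordan curve in $\Omega$ surrounding $K$, on which this integral is $2\pi=\alpha(\mathcal C)$. After this modification, $v$ does not vanish on the closure of the part of $\{p<c\}$ lying between the inner and outer boundaries. So the integral of $d\varphi$ over the oriented boundary of this part is zero, which is \eqref{turn}.
\end{proof}

\begin{lem}\label{lemloop}
Let $c$ be regular, with $\gamma_c$ non-empty and bounded. Then the set
$$\widehat\gamma_c=\gamma_c\cup\big(\partial K\cap\{p>c\}\big)\cup\big(\partial\omega\cap\{p<c\}\big)$$
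consists of $\gamma_c$ and finitely many arcs of circles centered at the origin. Put $\varphi=\theta$, $\nu=e_r$ and $\tau=e_\theta$ on these arcs. Then $\widehat\gamma_c$ is a single closed curve, with a piecewise $C^1$ parametrization by $\varphi\in\R/2\pi\mathbb Z$, and
\begin{equation}\label{mean}
\int_0^{2\pi}x\cdot\tau\,d\varphi=0.
\end{equation}
\end{lem}

\begin{proof}
Use \eqref{turn}, with $\omega_*=\omega$ in the bounded case and with a large disk otherwise. The left-hand side is positive, so $\alpha(\partial K)>0$ and $\alpha(\partial\omega_*)<2\pi$. Hence $\{p<c\}$ is bounded, and arcs are added only on boundary curves which meet $\gamma_c$. With these arcs oriented counterclockwise, $\widehat\gamma_c$ is the oriented boundary of $K\cup\{p<c\}$, a finite union of closed curves. On each of them $\varphi$ is continuous modulo $2\pi$ and increasing, so its increment is a positive multiple of $2\pi$. The sum of the increments is
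$$\big(\alpha(\partial K)-\alpha(\partial\omega_*)\big)+\big(2\pi-\alpha(\partial K)\big)+\alpha(\partial\omega_*)=2\pi.$$
There is therefore exactly one curve.

Choose $g\in C^1(\R)$ with $g(q)=(2q-2c)^{-1/2}$ on the compact set $Q(\gamma_c)\subset(c,\infty)$. The field $g(Q)v$ is divergence free, is tangent to the boundary curves, and equals $\tau$ on $\gamma_c$. The divergence theorem in $\{p<c\}$ gives $\int_{\gamma_c}f\,d\varphi=0$. Since $f=0$ on the added arcs and $(x\cdot\nu)'=f+x\cdot\tau$, we get \eqref{mean}.
\end{proof}

For a $2\pi$-periodic Lipschitz curve $y=y(\varphi)$, define the isoperimetric deficit
$$\delta(y)=\int_0^{2\pi}\big(|y'|^2-y\wedge y'\big)\,d\varphi.$$
Its nonnegativity is Hurwitz's form of the isoperimetric inequality. We need the following refinement, in which $\nu=(\cos\varphi,\sin\varphi)$ and $\tau=\nu^\perp$ as above.

\begin{lem}\label{lemiso}
Every such curve satisfies
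$$\delta(y)\ge\int_0^{2\pi}(y'\cdot\nu)^2d\varphi-\frac1{2\pi}\Big(\int_0^{2\pi}y\cdot\tau\,d\varphi\Big)^2\ge0.$$
\end{lem}

\begin{proof}
Write $y=N\nu+H\tau$. Then $y'=(N'-H)\nu+(H'+N)\tau$, and
$$|y'|^2-y\wedge y'=(y'\cdot\nu)^2+H'^2-H^2+(HN)'.$$
The first inequality is Wirtinger's inequality for $H$. The second one follows from the Cauchy-Schwarz inequality, because $\int H=-\int y'\cdot\nu$.
\end{proof}

The last lemma of this section reduces Theorem~\ref{th5} to the vanishing of $f$.

\begin{lem}\label{lemend}
If $\iint f^2=0$, then the conclusion of Theorem~$\ref{th5}$ holds.
\end{lem}

\begin{proof}
By continuity, $\nu\cdot\nabla\varphi=0$ in $\Omega$. By \eqref{CR}, this means that $v\cdot\nabla p=0$. Thus $p$, and then also $|v|^2=2(Q-p)$, are constant on each streamline. By Lemma~\ref{lemstream}(ii), $p=P(u)$ with $P$ of class $C^1$. The curvature of a streamline is $\tau\cdot\nabla\varphi=|v|^{-1}\frac{dP}{du}(u)$, which is constant along it. So the streamlines are circles.

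Since $\nu\cdot\nabla\varphi=0$, the trajectories of $\nu$ are straight. Each of them crosses every streamline, because the sets $\{s_1\le u\le s_2\}$ with $0<s_1<s_2<\sup u$ are compact in $\Omega$. Hence every normal line to one streamline is normal to all the others, and the circles are concentric. Their union is $\Omega$, and the speed is constant on each of them.
\end{proof}

\section{Proof of the rigidity results in annular and exterior domains}\label{sec3}

\subsection{The case of bounded domains}

Let $\Omega$ be bounded. By Lemma~\ref{lemstream}, the results of Section~\ref{sec2} apply. On the arcs added in Lemma~\ref{lemloop}, both $f$ and $|x'|^2-x\wedge x'$ vanish. We apply Lemma~\ref{lemiso} to the parametrization $x(\varphi)$ of each curve $\widehat\gamma_c$, and use \eqref{mean} and then \eqref{poho} with $\zeta=1$ in $\Omega$:
$$\iint f^2\le\iint\big(|x'|^2-x\wedge x'\big)=0.$$
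Lemma~\ref{lemend} now gives Theorem~\ref{th5} in the bounded case, and in particular Theorem~\ref{th3}.\qed

\subsection{The case of unbounded domains}

Let now $\omega=\R^2$, still with closed streamlines. For large integers $j$, set
$$A_j=\{e^j\le r<e^{j+1}\},\qquad\widetilde A_j=A_{j-1}\cup A_j\cup A_{j+1},\qquad J_j=\iint_{A_j}\big(r'^2+h^2\big).$$
We first localize the preceding argument, by applying the isoperimetric inequality to the images of the isobars under the map $x\mapsto\chi(|x|)\,x$.

\begin{pro}\label{prokey}
Suppose that $\gamma_c$ is bounded for almost every $c$. Then every cut-off $\chi$ satisfies
\begin{equation}\label{key1}
\iint\Big(2\chi\dot\chi\,\big(r'^2-h^2\big)+\dot\chi^2r'^2\Big)\ge0
\end{equation}
and, with an absolute constant $C$,
\begin{equation}\label{key2}
\iint\chi^2f^2\le C\iint\dot\chi^2\big(r'^2+h^2\big).
\end{equation}
If moreover $\sum_j(1+J_j)^{-1}=\infty$, then the conclusion of Theorem~$\ref{th5}$ holds.
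\end{pro}

\begin{proof}
For $c$ as in Lemma~\ref{lemloop}, let $y_c=\chi x$ on $\widehat\gamma_c$. Then $y_c'=\chi x'+\dot\chi r'e_r$, and
$$|y_c'|^2-y_c\wedge y_c'=\chi^2\big(|x'|^2-x\wedge x'\big)+\big(2\chi\dot\chi+\dot\chi^2\big)r'^2.$$
This expression vanishes on the added arcs. By \eqref{poho} with $\zeta=\chi^2$,
\begin{equation}\label{deficit}
\int\delta(y_c)\,dc=\iint\Big(2\chi\dot\chi\,\big(r'^2-h^2\big)+\dot\chi^2r'^2\Big),
\end{equation}
and \eqref{key1} follows from Lemma~\ref{lemiso}.

We now bound $\delta(y_c)$ from below. Let $r_+$ be the maximum of $r$ on $\widehat\gamma_c$. Since this curve is connected, at each of its points
$$r\,|\chi(r)-\chi(r_+)|\le\int_r^{r_+}|\dot\chi(s)|\,ds\le\int_0^{2\pi}|\dot\chi r'|\,d\varphi.$$
Together with \eqref{mean} and $|x\cdot\tau|\le r$, this gives
$$\Big|\int_0^{2\pi}y_c\cdot\tau\,d\varphi\Big|=\Big|\int_0^{2\pi}\big(\chi(r)-\chi(r_+)\big)\,x\cdot\tau\,d\varphi\Big|\le(2\pi)^{3/2}\Big(\int_0^{2\pi}\dot\chi^2r'^2d\varphi\Big)^{1/2}.$$
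As $y_c'\cdot\nu=\chi f+\dot\chi r'\cos\psi$, Lemma~\ref{lemiso} yields
\begin{equation}\label{lower}
\delta(y_c)\ge\int_{\gamma_c}\Big(\frac12\chi^2f^2-(1+4\pi^2)\,\dot\chi^2r'^2\Big)d\varphi.
\end{equation}
In the right-hand side of \eqref{deficit}, the term which is linear in $\dot\chi$ contains $f$ as a factor. Indeed,
$$r'^2-h^2=r'^2\cos^2\psi-r^2\theta'^2\sin^2\psi=f\,\big(r'\cos\psi-r\theta'\sin\psi\big),$$
so that
$$\big|2\chi\dot\chi\,(r'^2-h^2)\big|\le2|\chi\dot\chi f|\,\big(|r'|+|h|\big)\le\frac14\chi^2f^2+8\dot\chi^2\big(r'^2+h^2\big).$$
With \eqref{deficit} and \eqref{lower}, this proves \eqref{key2}.

Finally, for large $N<M$, let $\Sigma=\sum_{j=N}^M(1+J_j)^{-1}$. Take $\chi=1$ for $r\le e^N$, $\chi=0$ for $r\ge e^{M+1}$, and $\dot\chi=-(1+J_j)^{-1}\Sigma^{-1}$ in $A_j$ for $N\le j\le M$. Then \eqref{key2} gives $\iint_{\{r<e^N\}}f^2\le C/\Sigma$. Letting $M\to\infty$ and then $N\to\infty$, we find $\iint f^2=0$, and Lemma~\ref{lemend} applies.
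\end{proof}

Both hypotheses of Proposition~\ref{prokey} will be checked by estimating
$$\sigma=\Big(\frac{r'^2}{r^2}+\psi'^2\Big)^{1/2}.$$

\begin{lem}\label{lembounded}
If $\liminf_{j\to\infty}\iint_{\widetilde A_j}\sigma^2=0$, then $\gamma_c$ is bounded for almost every $c$.
\end{lem}

\begin{proof}
Let $S_j(c)=\int_{\gamma_c\cap\widetilde A_j}\sigma^2d\varphi$. By Fatou's lemma, $\liminf_jS_j(c)=0$ for almost every regular $c$. Fix such a $c$, with $\gamma_c\ne\emptyset$. Let $\chi$ be the cut-off which equals $1$ in $A_j$, vanishes outside $\widetilde A_j$, and is affine in $\ln r$ in $A_{j\pm1}$. By Stokes' formula,
$$\int_{\gamma_c}\chi\,d\theta=\int_{\{p<c\}}\frac{d\chi}{dr}\,dr\,d\theta\le2\pi.$$
From $1=\theta'+\psi'$ we get $1\le2\theta'+\psi'^2$, hence $\int_{\gamma_c\cap A_j}d\varphi\le4\pi+S_j(c)$. If $\gamma_c$ meets every circle $C_R\subset A_j$, then
$$1\le\Big(\int_{\gamma_c\cap A_j}\frac{|r'|}{r}\,d\varphi\Big)^2\le\big(4\pi+S_j(c)\big)\,S_j(c).$$
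This fails for infinitely many $j$, so there are arbitrarily large $R$ with $C_R\cap\gamma_c=\emptyset$. For these $R$, the left-hand side of \eqref{turn} with $\omega_*=B_R$ is positive. Thus $\alpha(C_R)=0$, and $\int_{\gamma_c\cap B_R}d\varphi=\alpha(\partial K)$ does not depend on $R$. Therefore $\gamma_c$ is bounded.
\end{proof}

Fix a smooth $\pi$-periodic function $k\ge0$, of mean value $1$, which vanishes where $|\sin|\le1/2$. The term containing $k(\psi)$ below accounts for the places where the flow makes a large angle with the circles $C_r$.

\begin{lem}\label{lemcacc}
There is a constant $C$ such that, for every cut-off $\chi$ supported in $(R_0,\infty)$,
$$\iint\chi^2\sigma^2\le C\int_\Omega\big(\chi^2+\dot\chi^2\big)\frac{v_r^2}{r^2}\,dx+C\iint\chi^2k(\psi).$$
\end{lem}

\begin{proof}
Since $\theta'=1-\psi'$, we have $|x'|^2-x\wedge x'=r^2(\sigma^2-\psi')$. The identity \eqref{poho} with $\zeta=\chi^2/r^2$ becomes
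\begin{equation}\label{cacc}
\iint\chi^2\sigma^2=\iint\chi^2\psi'+2\iint\big(\chi^2-\chi\dot\chi\big)\frac{h^2}{r^2}.
\end{equation}
All terms are finite, because $\sigma^2\le2+2|x'|^2/r^2$. The function $G(t)=\int_0^t(1-k)$ is $\pi$-periodic and satisfies $|G|\le C|\sin|$. Writing $\psi'=k(\psi)\psi'+(G(\psi))'$ and integrating by parts on each isobar, we get
$$\iint\chi^2\psi'=\iint\chi^2k(\psi)\psi'-2\iint\chi\dot\chi\,\frac{r'}{r}\,G(\psi).$$
Using $1=\theta'+\psi'$ again, and then the Cauchy-Schwarz inequality,
$$\Big|\frac{r'}{r}\sin\psi\Big|\le\Big(\frac{|r'|}{r}\,|\theta'|+|\psi'|\,\frac{|r'|}{r}\Big)|\sin\psi|\le\sigma\,\frac{|h|}{r}.$$
By Young's inequality and $k^2\le Ck$,
$$\iint\chi^2\psi'\le\frac12\iint\chi^2\sigma^2+C\iint\chi^2k(\psi)+C\iint\dot\chi^2\frac{h^2}{r^2}.$$
We insert this in \eqref{cacc} and use \eqref{coarea}.
\end{proof}

\subsubsection{Proof of Theorem~\ref{th5} under the assumptions of Theorem~\ref{th1}(i)}

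By \eqref{div}, $\liminf_{R\to\infty}m(R)/R=0$. By \eqref{hyp1}, $\osc_{C_R}u\le\int_{C_R}|v_r|=O(m(R))$, while the denominator in \eqref{closed} grows at least linearly. So the streamlines are closed, by Lemma~\ref{lemstream}.

Let $m_j=m(e^{j+3})$. Since $m$ is monotone, \eqref{div} means that $\sum m_j^{-2}=\infty$. As $\sum j^{-2}<\infty$, the set $\mathcal G=\{j:\ m_j\le j\}$ is infinite and
$$\sum_{j\in\mathcal G}m_j^{-2}=\infty.$$
Let $j\in\mathcal G$ be large. In the annulus $\{e^{j-2}\le r\le e^{j+3}\}$ we have $|v_r|\le Cm_je^{-j}$, hence $|\sin\psi|=|v_r|/|v|\le1/2$ and $k(\psi)=0$. Choose a cut-off supported in this annulus, equal to $1$ in $\widetilde A_j$, with $|\chi|,|\dot\chi|\le1$. Lemma~\ref{lemcacc} and \eqref{coarea} give
$$\iint_{\widetilde A_j}\Big(\sigma^2+\frac{h^2}{r^2}\Big)\le Cm_j^2e^{-2j}.$$
The right-hand side tends to $0$ along $\mathcal G$, so almost every isobar is bounded, by Lemma~\ref{lembounded}. The same estimate gives $1+J_j\le Cm_j^2$ for large $j\in\mathcal G$. Proposition~\ref{prokey} completes the proof.\qed

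\subsubsection{Proof of Theorem~\ref{th5} under the assumptions of Theorem~\ref{th2}}

By \eqref{hyp2}, $E(R)$ is finite. Hence $\int_\Omega v_r^2/r^2<\infty$ (if $K=\{0\}$, recall that $v(0)=0$). The function $k(\psi)$ need no longer vanish at large distances, and we use the closed streamlines to control it.

{\it Step 1: $\liminf_{|x|\to\infty}Q(x)\ge\sup p$.} Fix $y\in\Omega$. By Lemma~\ref{lemstream}(ii), the streamline $\Gamma$ through $x$ surrounds $y$ when $|x|$ is large. Suppose that $\max_\Gamma p<p(y)$, and take a regular $c$ strictly between these two numbers. In \eqref{turn} with $\partial\omega_*=\Gamma$, the left-hand side is positive while $\alpha(\Gamma)=2\pi$, which is impossible. Hence $p(y)\le\max_\Gamma p\le Q(x)$.

{\it Step 2: $\iint k(\psi)<\infty$.} Let $c<\sup p$ be regular. By Step~1, $|v|^2=2(Q-p)$ has a positive lower bound on $\{p\le c\}$ outside a large disk. Since $v_r\to0$, the closed form $k(\psi)\,d\psi$ vanishes on $\{p\le c\}$ outside a bounded set. We apply Stokes' formula to this form in $\{p<c\}$, as in Lemma~\ref{lemturn}. If $\gamma_c$ meets $\partial K$, then $\psi=0$ on $\partial K\cap\{p\le c\}$. If $p<c$ on $\partial K$, we replace $\partial K$ by a nearby streamline, on which $\psi$ has degree zero. In all cases the inner boundary contributes nothing. Therefore $\int_{\gamma_c}k(\psi)\,d\psi=0$, that is,
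$$\int_{\gamma_c}k(\psi)\,d\varphi=\int_{\gamma_c}k(\psi)\,\theta'\,d\varphi<\infty.$$
By the Cauchy-Schwarz inequality and the bounds $k\le C\sin^2$ and $|\theta'|\le|x'|/r$,
$$\int_{\gamma_c}k(\psi)\,d\varphi\le\int_{\gamma_c}k(\psi)\,\theta'^2d\varphi\le C\int_{\gamma_c}\frac{h^2}{r^2}\,d\varphi.$$
Integration in $c$ gives $\iint k(\psi)\le C\int_\Omega v_r^2/r^2<\infty$.

{\it Step 3: conclusion.} Let $R\ge3R_0$. Apply Lemma~\ref{lemcacc} to cut-offs with $|\chi|,|\dot\chi|\le1$ which equal $1$ on $[R,e^j]$, and let $j\to\infty$. By Step~2, $\iint_{\{r>R\}}\sigma^2<\infty$. So almost every isobar is bounded, by Lemma~\ref{lembounded}.

Let $\chi_j$ equal $1$ for $r\le e^j$, vanish for $r\ge e^{j+1}$, and be affine in $\ln r$ in between. Use \eqref{key1} with $\chi=\min(1,R/r)\,\chi_j$ and $e^j>R$. The integrand vanishes for $r<R$, and for $r>R$ it is dominated by the integrable function $CR^2(\sigma^2+h^2/r^2)$. As $j\to\infty$, we have $\chi\to R/r$ and $\dot\chi\to-R/r$ there, and dominated convergence gives
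$$\iint_{\{r>R\}}\frac{r'^2}{r^2}\le2\iint_{\{r>R\}}\frac{h^2}{r^2}=2E(R).$$
Thus $J_j\le3e^{2j+2}E(e^j)$ for large $j$. If $E(R)=0$ for some $R$, then $J_j=0$ for all large $j$. Otherwise, since $E$ is nonincreasing, \eqref{hyp2} gives $\sum(e^{2j}E(e^j))^{-1}=\infty$. In both cases $\sum(1+J_j)^{-1}=\infty$, and Proposition~\ref{prokey} applies. This finishes the proof of Theorem~\ref{th5}.\qed

\subsubsection{Proof of Corollary~\ref{cor}}

In both cases $v_r\to0$ and $E(R)=O(R^{-2}\ln R)$, so \eqref{hyp2} holds. In case~(a), $\osc_{C_R}u\to0$, and the denominator in \eqref{closed} is positive and increasing. In case~(b), $\osc_{C_R}u=O(\sqrt{\ln R})$, and the denominator is at least a positive multiple of $\ln R$ for large $R$. So \eqref{closed} holds, the streamlines are closed, and Theorem~\ref{th2} applies.\qed

\section{Punctured disks: proof of Theorem~\ref{th4}(i)}\label{sec4}

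We compute in two ways the force exerted by the fluid on $\partial D$. Place the puncture at $z=0$. By \eqref{hyp4}, $\int_{C_\eps}|v_r|\to0$ as $\eps\to0$. Under this condition and our assumption on the stagnation points, the following facts are proved in~\cite{hn}.

\begin{itemize}
\item[(A)] \cite[Lemmas~2.1, 2.6 and~2.8]{hn} After a change of sign of $v$ if necessary, $v=\nabla^\perp u$ with $u\in C^3(\overline D\setminus\{0\})$, $u=0$ on $\partial D$, $u(x)\to u_0\in(0,\infty]$ as $x\to0$, and $0<u<u_0$ in $D\setminus\{0\}$. The streamline through $x\in D\setminus\{0\}$ is a $C^1$ Jordan curve surrounding $0$, which shrinks to $0$ as $x\to0$. Moreover, $\Delta u+F(u)=0$ for some $F\in C^1([0,u_0))$.

\item[(B)] \cite[Theorem~1.5]{hn} If $D$ is centered at $0$, then $v$ is circular.

\item[(C)] (A special case of~\cite[Proposition~1.14]{hn}, obtained by moving planes.) Suppose that the center of $D$ is $\lambda e$, with $\lambda>0$ and $|e|=1$, and let $\mathcal R$ be the reflection across the line $\{x\cdot e=\lambda\}$. Let $D_0\ni0$ be a Jordan domain with $\overline{D_0}\subset D\cap B_\lambda$. Suppose that $u\in C^2(\overline D\setminus D_0)$ solves $\Delta u+F(u)=0$ with $F$ Lipschitz on $[0,s]$, that $u=0$ on $\partial D$, that $u=s$ on $\partial D_0$, and that $0<u<s$ in between. Then $u\le u\circ\mathcal R$ in
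$$D^+=\{x\in D:\ x\cdot e>\lambda\}\setminus\mathcal R(\overline{D_0}).$$
\end{itemize}

By (B), it suffices to rule out the case where the center is $\lambda e$ with $\lambda>0$. In that case, (A) and the absence of interior critical points of $u$ allow us to apply (C), with $\partial D_0$ a streamline close to $0$. The function $W=u\circ\mathcal R-u$ is nonnegative in the connected set $D^+$, where it solves an equation $\Delta W+c(x)W=0$ with $c$ bounded. It is positive on $\mathcal R(\partial D_0)$, hence in $D^+$ by the strong maximum principle. It vanishes on the open half-circle $S^+=\partial D\cap\{x\cdot e>\lambda\}$, and Hopf's lemma gives $\partial_nW<0$ there. Since $\partial_nu=-|v|$ on $\partial D$, this says that $|v|<|v\circ\mathcal R|$ on $S^+$. As $p+|v|^2/2$ is constant on $\partial D$,
\begin{equation}\label{force}
\int_{\partial D}p\,n\cdot e=-\frac12\int_{\partial D}|v|^2\,n\cdot e=\frac12\int_{S^+}\big(|v\circ\mathcal R|^2-|v|^2\big)\,n\cdot e>0.
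\end{equation}

On the other hand, let $\ell$ be the linear function with $\nabla^\perp\ell=e$. Let $\chi$ be smooth, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$, and set $\xi=\nabla^\perp\big(\chi(|x|/\eps)\,\ell\big)$ for small $\eps>0$. This field is divergence free, vanishes in $B_\eps$, equals $e$ outside $B_{2\eps}$, and satisfies $|\nabla\xi|\le C/\eps$. Multiplying the first equation of \eqref{euler} by $\xi$ and integrating by parts, we obtain
$$\Big|\int_{\partial D}p\,n\cdot e\Big|=\Big|\int_Dv\cdot(v\cdot\nabla\xi)\Big|\le\frac C\eps\int_{B_{2\eps}\setminus B_\eps}|v|^2.$$
By \eqref{hyp4}, the right-hand side tends to $0$ with $\eps$. This contradicts \eqref{force}.\qed

\section{Non-circular flows: proof of Theorems~\ref{th1}(ii) and~\ref{th4}(ii)}\label{sec5}

Both examples are perturbations of circular flows. We take the streamlines as the unknown, and leave the relation between the vorticity and the stream function free. In this section, primes denote ordinary derivatives.

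Let $I$ be $[0,\infty)$ or $(-\infty,0]$. Let $X^l$ be the Banach space of functions of $(s,\theta)\in I\times\R/2\pi\mathbb Z$ which have a finite global $C^{l,1/2}$ norm, are even in $\theta$, and have zero mean in $\theta$ for each $s$. Let $\Pi$ be the operator which subtracts the mean in $\theta$. Let $U$ be a smooth function on $I$ such that $q=U'>0$ and such that $\lambda=q'/q$ is bounded together with all its derivatives.

For $\eta$ small in $X^3$, the map $(s,\theta)\mapsto e^{s+\eta(s,\theta)}(\cos\theta,\sin\theta)$ is a $C^3$ diffeomorphism onto its image. We define $u=U(s)$ on this image. The chain rule gives
\begin{equation}\label{grad}
r\,\partial_ru=\frac{q}{1+\eta_s},\qquad\partial_\theta u=-\frac{q\,\eta_\theta}{1+\eta_s},\qquad\Delta u=q\,e^{-2s}\mathcal N(\eta),
\end{equation}
where
$$\mathcal N(\eta)=e^{-2\eta}\left[\lambda\,\frac{1+\eta_\theta^2}{(1+\eta_s)^2}-\frac{(1+\eta_\theta^2)\,\eta_{ss}-2(1+\eta_s)\,\eta_\theta\,\eta_{s\theta}+(1+\eta_s)^2\,\eta_{\theta\theta}}{(1+\eta_s)^3}\right].$$
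Suppose that
\begin{equation}\label{eqeta}
\Pi\,\mathcal N(\eta)=0.
\end{equation}
Then $\Delta u$ is a function of $s$, hence of $u$, and $v=\nabla^\perp u$ is a $C^2$ solution of \eqref{euler}. It has no stagnation point, and its streamlines are the closed curves on which $s$ is constant. It is circular only if $\eta=0$. Note that $\mathcal N(0)=\lambda$, and that the differential of $\mathcal N$ at $0$ is $-L$, where
$$L\eta=\eta_{ss}+\eta_{\theta\theta}+2\lambda\eta_s+2\lambda\eta.$$
The Fourier modes $\cos j\theta$ with $j\ge2$ are handled in the same way in both examples.

\begin{lem}\label{lemlin}
Let $\beta_0<4$, and let $\beta_1(s)$ be bounded together with all its derivatives. If $g\in X^1$ and $d\in C^{3,1/2}(\R/2\pi\mathbb Z)$ contain only the modes $\cos j\theta$ with $j\ge2$, then the problem
$$w_{ss}+w_{\theta\theta}+\beta_1w_s+\beta_0w=g,\qquad w(0,\cdot)=d$$
has a unique solution $w\in X^3$ containing only these modes, and $\|w\|_{X^3}\le C(\|g\|_{X^1}+\|d\|_{C^{3,1/2}})$.
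\end{lem}

\begin{proof}
Subtracting $d(\theta)$ from $w$, we may assume that $d=0$. The Fourier coefficients must solve $w_j''+\beta_1w_j'-(j^2-\beta_0)w_j=g_j$, with $w_j(0)=0$. By the maximum principle, this problem has a unique bounded solution, and $|w_j|\le2\|g\|_\infty/(j^2-\beta_0)$. The series $\sum_{j\ge2}w_j\cos j\theta$ therefore converges uniformly, to a distributional solution which vanishes at $s=0$ and is bounded by $C\|g\|_\infty$. The interior and boundary Schauder estimates give the rest.
\end{proof}

\subsection{Proof of Theorem~\ref{th1}(ii)}

By scaling, we may take $a=1$. We first choose the speed $V$ of the unperturbed flow, as a function of $s=\ln r$. Set $\widetilde m(t)=m(\max(1,e^{t-1}))$, and define $V>0$ on $I=[0,\infty)$ by
$$V(s)^{-2}=\int_{-1}^\infty\frac{dt}{\widetilde m(t)^2\cosh((s-t)/2)}.$$
Since the integral in \eqref{div} is finite, $V^{-2}$ is bounded and integrable. Keeping only $t\in[s-1,s]$ in the integral, we see that $V\le C\widetilde m$. Each derivative of $1/\cosh(\cdot/2)$ is bounded by a multiple of this function, the first one with the factor $1/2$. Hence $\mu=V'/V$ is bounded together with all its derivatives, and $|\mu|\le1/4$. In particular, $V^2e^{-s}$ is integrable.

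Take $q=e^sV$, so that $\lambda=1+\mu$, and look for $\eta=e^{-s}w$ with $w\in X^3$ and $w(0,\cdot)=0$. One has
$$L(e^{-s}w)=e^{-s}Mw,\qquad Mw=w_{ss}+w_{\theta\theta}+2\mu w_s+w.$$
Since $\mathcal N$ is a smooth function of $\lambda$, $\eta$ and the first and second derivatives of $\eta$, Taylor's formula gives
$$\Pi\,\mathcal N(e^{-s}w)=-e^{-s}Mw+e^{-2s}\mathcal Q(w).$$
Here $\mathcal Q$ maps a neighborhood of $0$ in $X^3$ into $X^1$, with $\mathcal Q(0)=0$ and
$$\|\mathcal Q(w)-\mathcal Q(\widetilde w)\|_{X^1}\le C\big(\|w\|_{X^3}+\|\widetilde w\|_{X^3}\big)\|w-\widetilde w\|_{X^3}.$$

There is a bounded operator $T:X^1\to X^3$ such that $M(Tg)=e^{-s}g$ and $Tg=0$ at $s=0$. On the modes $j\ge2$, it is given by Lemma~\ref{lemlin}. On the first mode, $M(w_1\cos\theta)=V^{-2}(V^2w_1')'\cos\theta$, and we take
$$w_1(s)=\int_0^sV(t)^{-2}\int_0^tV(y)^2e^{-y}g_1(y)\,dy\,dt.$$
The properties of $V$ bound $w_1$ and $w_1'$ by $C\|g\|_\infty$, and the equation bounds the higher derivatives. Likewise, the function
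$$w^0=\cos\theta\int_0^sV(t)^{-2}dt$$
belongs to $X^3$, vanishes at $s=0$, and satisfies $Mw^0=0$.

For small $\eps>0$, the map $w\mapsto\eps w^0+T\mathcal Q(w)$ is a contraction of the closed ball of radius $2\eps\|w^0\|_{X^3}$ in $X^3$. Its fixed point $w$ is not zero, and $\eta=e^{-s}w$ solves \eqref{eqeta} with $\eta(0,\cdot)=0$. We thus obtain a non-circular solution $v\in C^2(\overline{\Omega_{1,\infty}})$ of \eqref{euler}-\eqref{wall}, with closed streamlines. By \eqref{grad}, and since $r\ge\max(1,e^{s-1})$,
$$|v|\ge\frac{V(s)}2\ge\frac{\inf V}{2}>0,\qquad r\,|v_r|=\frac{V|w_\theta|}{1+\eta_s}\le C\eps\,\widetilde m(s)\le C\eps\,m(r).$$
It remains to take $\eps\le1/C$.\qed

\subsection{Proof of Theorem~\ref{th4}(ii)}

Take $I=(-\infty,0]$ and $U=2e^{s/2}$, so that $\lambda=1/2$. We start from a known family of homogeneous flows whose streamlines are ellipses with a focus at the origin, see~\cite{ls}. For $|\kappa|<1$, a direct computation gives
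$$\Delta\sqrt{r-\kappa x_1}=\frac{1-\kappa^2}{4}\,(r-\kappa x_1)^{-3/2}.$$
Consequently, $\eta^\kappa(\theta)=-\Pi\ln(1-\kappa\cos\theta)$ solves \eqref{eqeta}. We correct this solution so that its outer streamline becomes a circle.

Let $Y$ be the space of even functions of zero mean in $C^{3,1/2}(\R/2\pi\mathbb Z)$, and set
$$\mathcal F(\kappa,w)=\Big(e^{-s}\,\Pi\,\mathcal N(\eta^\kappa+e^sw),\ \eta^\kappa+w(0,\cdot)\Big).$$
The first component equals $\Pi\int_0^1e^{-s}D\mathcal N(\eta^\kappa+te^sw)[e^sw]\,dt$, in which the factor $e^{-s}$ cancels. So $\mathcal F$ is a $C^1$ map from a neighborhood of $0$ in $\R\times X^3$ into $X^1\times Y$, with $\mathcal F(0,0)=0$. Its differential at the origin is
$$(\kappa,w)\mapsto\Big(-\big(w_{ss}+w_{\theta\theta}+3w_s+3w\big),\ \kappa\cos\theta+w(0,\cdot)\Big).$$
This map is an isomorphism. For the modes $j\ge2$, this is Lemma~\ref{lemlin}. For the first mode, the equation $w_1''+3w_1'+2w_1=g_1$ has exactly one bounded solution on $(-\infty,0]$, namely
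$$w_1(s)=\int_{-\infty}^s\big(e^{t-s}-e^{2(t-s)}\big)\,g_1(t)\,dt,$$
and the boundary datum then determines $\kappa$.

The function $\operatorname{arsinh}(\eps\cos\theta)$ belongs to $Y$, since it is even and changes sign under $\theta\mapsto\theta+\pi$. For small $\eps>0$, the inverse function theorem provides a small solution $\eta=\eta^\kappa+e^sw\in X^3$ of \eqref{eqeta} such that $\eta(0,\theta)=\operatorname{arsinh}(\eps\cos\theta)$. The streamline $\{s=0\}$ has the equation $r^2-1=2\eps x_1$, so it bounds the disk $D$ of center $(\eps,0)$ and radius $\sqrt{1+\eps^2}$. The corresponding flow belongs to $C^2(\overline D\setminus\{0\})$ and solves \eqref{euler}-\eqref{wall}. By \eqref{grad}, its speed is comparable to $q/r$, hence to $r^{-1/2}$. This proves Theorem~\ref{th4}(ii), with $z=0$.\qed

\end{document}
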